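\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\RL}{\mathsf{RL}}
\newcommand{\ais}{ai-semiring}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Up}{Up}

\begin{document}

\title[The word problem for residuated lattices]{The word problem for residuated lattices\\ satisfying $x^m\le x$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every residuated lattice is an additively idempotent semiring under join and multiplication. We prove that the variety of residuated lattices defined by $x^m\le x$, where $m\ge2$, has solvable word problem if and only if $m\le3$. The same bound governs the finite embeddability property. This settles the cases left open in Hor\v{c}\'{\i}k's classification of knotted axioms.
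\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Residuated lattices} A \emph{residuated lattice} is a lattice that carries a monoid structure and two further operations $\backslash$ and $/$ subject to
\[
xy\le z\iff y\le x\backslash z\iff x\le z/y.
\]
These algebras are the models of the full Lambek calculus; see~\cite{GJKO}. We write $+$ for the join. Multiplication distributes over it, so the two operations form an \emph{additively idempotent semiring} (\ais). Semiring inequalities correspond to structural rules of the calculus, and word problems correspond to deducibility from hypotheses.

\subsection*{Knotted axioms} The simplest such inequalities are the \emph{knotted axioms} $x^m\le x^n$ with $m\ne n$, which go back to~\cite{HOS}. Van Alten~\cite{vA} showed that, together with commutativity, they yield the finite embeddability property and hence a solvable word problem. Cardona and Galatos~\cite{CG} extended this to weak forms of commutativity.

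Without commutativity, the word problem is unsolvable for all $m\ge1$ and $n\ge2$ by a theorem of Hor\v{c}\'{\i}k~\cite{Hor15}; see~\cite{CH} for a strengthening in the case of contraction. Hor\v{c}\'{\i}k also proved the finite embeddability property for $x^2\le x$, and he related that property to the regularity of certain languages; see~\cite{Hor15,Hor22}. This left the axioms $x^m\le x$ with $m\ge3$, for which, to our knowledge, the problem has stayed open.

The words that represent $1$ in a group of exponent $m-1$ form one of the languages in question. Thus the Burnside problem is an obstacle for large $m$, an observation that we believe is also Hor\v{c}\'{\i}k's. It says nothing about $m=3,4,5,7$, where the groups are locally finite.

\subsection*{Minimal and maximal words} A word is \emph{minimal} (\emph{maximal}) for a variety of \ais{}s if the identities of the variety place no other word below (above) it. Dolinka, Gusev and Volkov~\cite{DGV} treat the two properties separately, with different witnesses. They derive the minimality of Zimin words from the Brandt semiring $\mathcal B_2^1$, and their maximality, following~\cite{Dol}, from another six-element semiring $\overline{\mathcal A_2^1}$. Ren, Yue and Zhou~\cite{RYZ} have since shown that the first half suffices for the finite basis problem.

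Hor\v{c}\'{\i}k's undecidability proof also rests on the first half. It stores data in square-free words, which are minimal when $n\ge2$. Under $x^m\le x$ no nonempty word is minimal. But $\overline{\mathcal A_2^1}$ satisfies $x^2\le x$, so the second half survives. We compute with words that have a similar property, a form of maximality with respect to sums. We obtain it by combining two independent tests: counting letters modulo $m-1$, and the alternation of letters detected by the Brandt monoid.

\subsection*{Our contribution} The two tests produce an unsolvable word problem for every $m\ge4$. They fail for $m=3$, and there we prove the finite embeddability property. The dividing line is therefore not the one suggested by the Burnside problem.

\subsection*{Structure of the paper} Section~\ref{sec:prelim} sets up closed sets and filters. Section~\ref{sec:tools} records three known tools. The main theorem is stated and proved in Section~\ref{sec:main}, and Section~\ref{sec:future} contains the resulting classification and two questions.

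\section{Preliminaries}\label{sec:prelim}

\subsection{Prerequisites} We assume the rudiments of universal algebra and of well-quasi-order theory. All \ais{}s have a multiplicative identity $1$ and are ordered by $x\le y\iff x+y=y$. The variety of residuated lattices satisfying $x^m\le x$ is denoted by $\RL_m$.

A variety has \emph{solvable word problem} if each of its finitely presented algebras does. It has the \emph{finite embeddability property} (FEP) if every finite subset of a member maps injectively into a finite member so that all operations defined within the subset are preserved. A finitely based variety with the FEP has decidable universal theory, and so solvable word problem.

\subsection{Closed sets} An \emph{$m$-factorization} of an element $w$ of a monoid is an equality $w=ux_1\cdots x_mv$, in which any factor may be $1$. Its \emph{outcomes} are the elements $ux_iv$. A subset is \emph{$m$-closed} if it contains $w$ whenever it contains all outcomes of some $m$-factorization of $w$. Since $x_1\cdots x_m\le(x_1+\dots+x_m)^m$, the axiom $x^m\le x$ is equivalent to
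\begin{equation}\label{eq:rule}
u\,x_1\cdots x_m\,v\le ux_1v+\dots+ux_mv.
\end{equation}

\subsection{Filters}\label{subsec:filters} A poset $P$ is \emph{dually well ordered} (dwo) if every infinite sequence in it has an infinite descending subsequence; descent is never required to be strict. A \emph{filter} is a nonempty, downward directed upset. We write $\Up(P)$, $\Fin(P)$ and $\Fil(P)$ for the sets of upsets, finitely generated upsets and filters of $P$. All three are ordered by \emph{reverse} inclusion, so that $x\mapsto{\uparrow}x$ embeds $P$ in each.

The following facts are standard; see~\cite{Fra,Hig}. Subposets, finite unions, finite products and monotone images of dwo posets are dwo. If $P$ is dwo, then so is $\Fin(P)$; every element lies below one of finitely many maximal elements; every upset is a finite union of filters; and inclusion is well founded on $\Up(P)$. If $P$ is also countable, then so is $\Up(P)$.

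We call $P$ \emph{strongly dwo} if $P$, $\Fil(P)$, $\Fil(\Fil(P))$, \dots\ are all dwo.

\begin{lemma}\label{lem:strong}
Finite posets are strongly dwo. The property is inherited by subposets, finite unions, finite products and monotone images, and it passes from $P$ to $\Fil(P)$ and $\Up(P)$.
\end{lemma}

\begin{proof}
The operator $\Fil$ fixes finite posets, preserves embeddings, and commutes with finite products and disjoint unions. It also preserves a monotone surjection $f$ with dwo domain. Indeed, the preimage of a filter $F$ is a finite union of filters $F_i$, and $F$, being directed, equals one of the sets ${\uparrow}f(F_i)$. This proves everything except the assertion about $\Up(P)$.

The poset $\Fil(\Fin(P))$ is isomorphic to $\Up(P)$, which is a monotone image of $\Fin(\Fil(P))$. Induction on $k$ now shows that the first $k$ iterates of $\Fil$ on $\Fin(P)$ are dwo for every strongly dwo $P$.
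\end{proof}

A sequence \emph{converges} to a filter $F$ if almost all its terms lie in $F$ and each element of $F$ lies above almost all terms. Descending sequences converge, convergent sequences have descending subsequences, and every countable filter is a limit.

The filters of an \ais{} $R$ form an \ais{} containing $R$, with
\[
F+G={\uparrow}\{f+g\mid f\in F,\ g\in G\},\qquad FG={\uparrow}\{fg\mid f\in F,\ g\in G\}.
\]
By directedness, the value of a term $p$ at $F_1,\dots,F_k$ is generated by the elements $p(f_1,\dots,f_k)$ with $f_i\in F_i$. Hence $\Fil(R)$ satisfies all identities of $R$. If $S$ is a multiplicative subsemigroup of $R$, then $F\mapsto{\uparrow}F$ identifies $\Fil(S)$ with a subsemigroup of $\Fil(R)$. The limit of a product of convergent sequences is the product of their limits.

\section{Word problems for residuated lattices: three tools}\label{sec:tools}

\subsection{Residuated lattices from closed sets} Let $\mathcal L$ be a family of subsets of a monoid $M$. The sets $\{x\mid uxv\in L\}$ with $u,v\in M$ and $L\in\mathcal L$ are called \emph{basic}. For $X\subseteq M$, let $\gamma X$ be the intersection of the basic sets containing $X$.

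\begin{proposition}[see \cite{GJ,GJKO}]\label{prop:frame}
Ordered by inclusion, the sets $\gamma X$ form a residuated lattice $C(M,\mathcal L)$. Its meet is intersection, its identity is $\gamma\{1\}$, and
\[
\gamma X+\gamma Y=\gamma(X\cup Y),\qquad \gamma X\cdot\gamma Y=\gamma(XY).
\]
Its residuals are $X\backslash Y=\{z\mid Xz\subseteq Y\}$ and $Y/X=\{z\mid zX\subseteq Y\}$.
\end{proposition}

If all members of $\mathcal L$ are $m$-closed, then each $\gamma X$ contains all products of $m$ of its elements. In that case $C(M,\mathcal L)\in\RL_m$.

\subsection{Counter machines} A \emph{two-counter machine} has finitely many states and instructions. An instruction leads from a state $p$ to a state $p'$ and does one of three things to a specified counter: it adds $1$, it subtracts $1$ from a positive value, or it checks that the value is $0$. A configuration $(p,n_1,n_2)$ is \emph{accepting} if it can be led to $(p_{\mathrm{fin}},0,0)$, where $p_{\mathrm{fin}}$ is a designated state.

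\begin{proposition}[\cite{Min}]\label{prop:minsky}
There is a two-counter machine with a state $p_0$ such that the set of all $n$ for which $(p_0,n,0)$ is accepting is not recursive.
\end{proposition}

\subsection{Factorization forests} We use Simon's theorem in the following form.

\begin{proposition}[\cite{Sim}]\label{prop:simon}
Let $\eta$ be a homomorphism from the free semigroup $A^+$ to a finite semigroup $T$. Put $W_0=A$ and
\[
W_{k+1}=W_k\cup W_kW_k\cup\bigcup_{\varepsilon=\varepsilon^2\in T}\bigl(W_k\cap\eta^{-1}(\varepsilon)\bigr)^+.
\]
Then $W_k=A^+$ for some $k$.
\end{proposition}

\section{Main result and its proof}\label{sec:main}

\begin{theorem}\label{thm:main}
For $m\ge2$, the following are equivalent:
\begin{enumerate}
\item[\emph{(i)}] $\RL_m$ has solvable word problem;
\item[\emph{(ii)}] $\RL_m$ has the finite embeddability property;
\item[\emph{(iii)}] every $m$-closed language over a finite alphabet is regular;
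\item[\emph{(iv)}] $m\le3$.
\end{enumerate}
\end{theorem}

As (ii) implies (i), the theorem reduces to three claims.

\begin{claim}\label{claim:neg}
For $m\ge4$, the word problem of $\RL_m$ is unsolvable, and some $m$-closed language over a finite alphabet is not recursive.
\end{claim}

\begin{claim}\label{claim:dwo}
In an \ais{} satisfying $x^3\le x$, every finitely generated multiplicative submonoid is dwo.
\end{claim}

\begin{claim}\label{claim:pos}
Conditions \emph{(ii)} and \emph{(iii)} hold for $m=2,3$.
\end{claim}

For Claim~\ref{claim:neg}, fix $m\ge4$ and put $d=m-1$. Let $\Sigma$ consist of the twenty letters $b_i,\bar b_i,c_i,\bar c_i$ with $1\le i\le5$. The \emph{weight} $w\mapsto[w]$ is the homomorphism $\Sigma^*\to\mathbb Z_d^{10}$ that sends the ten unbarred letters to the standard basis vectors and their barred copies to the opposite vectors. Let $\Sigma'=\Sigma\cup\{\#\}$, and choose an injection
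\[
\varphi\colon\Sigma'\to\{b_ic_j\bar b_i\bar c_j\mid 1\le i,j\le5\}.
\]
It extends to an injective homomorphism $\Sigma'^*\to\Sigma^*$ whose values have weight $0$.

We call $T_n=\varphi^n(\#)$, for $n\ge0$, a \emph{numeral}. A word is \emph{spoiled} if it equals $\varphi^n(w)$ for some $n\ge0$ and some $w\in\Sigma^*$ with $[w]\ne0$. By the two properties of $\varphi$ just noted, no numeral is spoiled, $\varphi(w)$ is spoiled exactly when $w$ is, and $\varphi(w)$ is a numeral exactly when $w$ is.

\begin{lemma}\label{lem:max}
Let $w$ be a numeral or a spoiled word. Then every $m$-factorization of $w$ has an outcome that is spoiled or equal to $w$.
\end{lemma}

\begin{proof}
Let $w=ux_1\cdots x_mv=\varphi^n(w_0)$, where $w_0$ is $\#$ or has nonzero weight. We induct on $n$. If $w=\#$, then some outcome equals $w$. If $[w]\ne0$, then
\[
\sum_{i=1}^m[ux_iv]=[w]+d[uv]=[w]
\]
shows that some outcome has nonzero weight and so is spoiled.

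Now let $n\ge1$, and write $w=\varphi(w')$. We may assume that all outcomes have weight $0$, so that all $x_i$ have the same weight $g$. The coordinates of the weight of any prefix of $w$ lie in $\{0,1\}$. This applies to $[u]$, $[u]+g$ and $[u]+2g$. In a coordinate where $g\ne0$, these three would read $0,1,2$ or $1,0,-1$, which is impossible for $d\ge3$. Thus $g=0$, and the prefixes $u,ux_1,\dots,ux_1\cdots x_m$ have a common weight.

Consider the $m+1$ cuts at the ends of these prefixes. If the common weight is $0$, all cuts lie at boundaries of the blocks $\varphi(a)$. If it is $[b_i]$ or $[b_ic_j]$, each cut is preceded in its block by exactly $b_i$ or $b_ic_j$, respectively. If it is $[c_j]$, each cut is followed in its block by exactly $\bar c_j$. Moving all cuts in the same direction across the same word changes no outcome. So we may move them all to block boundaries. The outcomes are then the images under $\varphi$ of the outcomes of an $m$-factorization of $w'$, and the induction hypothesis applies.
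\end{proof}

\begin{remark}
By Lemma~\ref{lem:max} and Proposition~\ref{prop:frame}, an inequality $T_n\le w_1+\dots+w_r$ between words can hold in $\RL_m$ only if some $w_i$ is $T_n$ or is spoiled. This is the maximality announced in the introduction. The restriction on the weights of prefixes is the Brandt test: each letter alternates with its barred copy, as the two generators of the Brandt monoid do in a nonzero product.
\end{remark}

Storing a counter as an iterate of a substitution, as we do next, follows Hor\v{c}\'{\i}k~\cite{Hor15}.

\begin{proof}[Proof of Claim~\ref{claim:neg}]
Take the machine of Proposition~\ref{prop:minsky}. Let $\Omega$ consist of $\Sigma'$, three \emph{markers} $\sigma_0,\sigma_1,\sigma_2$, and the \emph{heads}. The heads are the states of the machine and a separate letter $h$ for each addition or subtraction instruction. We introduce the rewriting rules $pz\to zp$ and $zp\to pz$ for all states $p$ and all letters $z$ other than heads. An instruction from $p$ to $p'$ on counter $k\in\{1,2\}$ contributes the following rules, where $a$ runs over $\Sigma'$:
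\[
\begin{array}{llll}
\text{addition:}&p\sigma_{k-1}\to\sigma_{k-1}h,&ha\to\varphi(a)h,&h\sigma_k\to\sigma_kp';\\
\text{subtraction:}&p\sigma_{k-1}\to\sigma_{k-1}h,&h\varphi(a)\to ah,&h\sigma_k\to\sigma_kp';\\
\text{zero check:}&\multicolumn{3}{l}{p\sigma_{k-1}\#\sigma_k\to\sigma_{k-1}\#\sigma_kp'.}
\end{array}
\]
Put $I_n=p_0\sigma_0T_n\sigma_1\#\sigma_2$ and $J=p_{\mathrm{fin}}\sigma_0\#\sigma_1\#\sigma_2$. The rules simulate each instruction on numerals. Hence $I_n$ rewrites to $J$ if $(p_0,n,0)$ is accepting.

A word is \emph{proper} if it is obtained from some $\sigma_0w_1\sigma_1w_2\sigma_2$, with $w_1,w_2\in\Sigma'^*$, by inserting one head. A head $h$ that belongs to counter $k$ must be inserted between $\sigma_{k-1}$ and $\sigma_k$. If the head is a state $p$, the \emph{reading} of the word is $(p,w_1,w_2)$. If it is $h$, let it split $w_k$ into a left part $y$ and a right part $z$. For an addition, the reading then has state $p'$ and has $y\varphi(z)$ in place of $w_k$. For a subtraction, it has state $p$ and has $\varphi(y)z$ in place of $w_k$.

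The rules take proper words to proper words. Only three kinds of rule alter the reading, and each changes the state from $p$ to $p'$:
\begin{itemize}
\item the first rule of an addition, which applies $\varphi$ to the $k$th word;
\item the last rule of a subtraction, which replaces the $k$th word $\varphi(y)$ by $y$;
\item a zero check, which requires the $k$th word to be $T_0$.
\end{itemize}

Call a word \emph{doomed} in either of two cases:
\begin{enumerate}
\item[(a)] it contains no head, or it lacks one of the markers;
\item[(b)] it is proper, each word in its reading is a numeral or spoiled, and the reading is not $(p,T_{n_1},T_{n_2})$ for an accepting configuration $(p,n_1,n_2)$.
\end{enumerate}
The rules preserve the number of heads and of each marker. Together with the list above, this shows that they take doomed words to doomed words.

We check that each $m$-factorization $w=ux_1\cdots x_mv$ of a doomed word has a doomed outcome. In case (a) every outcome is doomed. In case (b), if some $x_i$ contains the head or a marker, then $ux_jv$ satisfies (a) for $j\ne i$. Otherwise $x_1\cdots x_m$ is empty, which is trivial, or it lies within one $w_k$ on one side of the head. All outcomes are then proper. The factorization induces one of the $k$th word of the reading, with middle factors $x_i$ or $\varphi(x_i)$, and the outcomes correspond. By Lemma~\ref{lem:max}, some outcome has the same reading as $w$, or a reading that differs only in that its $k$th word is spoiled. That outcome is doomed.

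Consequently, the language $L$ of words that are not doomed is $m$-closed. We have $J\in L$, while $I_n\in L$ exactly when $(p_0,n,0)$ is accepting. So $L$ is not recursive.

Now present an algebra in $\RL_m$ by the generators $\Omega$ and the relations $l\le r$, one for each rule $l\to r$. If $(p_0,n,0)$ is accepting, then $I_n\le J$ in this algebra. For the converse, interpret each letter $z$ as $\gamma\{z\}$ in $C(\Omega^*,\{L\})\in\RL_m$. Since $urv\in L$ implies $ulv\in L$, the relations are satisfied. Therefore $I_n\le J$ yields $I_n\in\gamma\{J\}\subseteq L$, and $(p_0,n,0)$ is accepting.
\end{proof}

For Claim~\ref{claim:dwo}, we need two consequences of $x^3\le x$ and a result on ordered semigroups. From here on, \eqref{eq:rule} is used with $m=3$. A word is \emph{even} if each letter occurs in it an even number of times.

\begin{lemma}\label{lem:hole}
For every nonempty finite alphabet $B$ there is $t\ge2$ with the following property. If $w,y\in B^*$ are even and $w$ contains every letter of $B$, then $w^tyw^t\le w$ holds in all \ais{}s satisfying $x^3\le x$.
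\end{lemma}

\begin{proof}
Enumerate $B$ as $a_1,\dots,a_r$, and put $z=z_0a_1z_1\cdots a_rz_r$ with new letters $z_i$. Let $R_0$ be the free \ais{} satisfying $x^3\le x$ on all these letters, and let $R=\Fil(R_0)$. The limit $e\in R$ of $z^2\ge z^4\ge\cdots$ satisfies $e^2=ez^2=e$. We first prove that
\begin{equation}\label{eq:even}
eye\le e\quad\text{for every even }y\in B^*.
\end{equation}

Let $\Gamma$ be the set of all elements $g=euve$ such that $uxv=e$ for some $x\in R$. For such $g$ and for $k\in eRe$, we have
\begin{gather*}
g^2=ux\,(veu)^3\,xv\le ux\,(veu)\,xv=e,\\
k=eu\cdot x\cdot vku\cdot x\cdot ve\le e+gkg,
\end{gather*}
the second line by \eqref{eq:rule}. Hence $k\le e$ if and only if $gkg\le e$. If $gk\le e$, then $g(kg)g\le gk\le e$, and so $kg\le e$; the converse is symmetric. Let $C$ be the monoid with identity $e$ generated by $\Gamma$. We obtain
\begin{equation}\label{eq:rotate}
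ck\le e\iff kc\le e\qquad(c\in C,\ k\in eRe).
\end{equation}

For $c,c'\in C$, write $c\equiv c'$ if $kc\le e\iff kc'\le e$ for all $k\in eRe$. By \eqref{eq:rotate}, this is a congruence, and $g^2\equiv e$ for $g\in\Gamma$. So $C/{\equiv}$ is a group. Let $\bar c$ represent the inverse of $c$. If $k\le e$, then $k\bar cc^3\le k\bar cc\le e$, whence $kc^2\le e$. Applying this to $kc^2$ and $\bar c$ gives the converse. Thus the group satisfies $c^2\equiv e$ and is abelian.

For $a\in B$, write $z=pas$ and put $u=ep$, $v=sze$. Then $uav=e$, and both $ue=eue$ and $ev=eve$ lie in $\Gamma$. By \eqref{eq:rule},
\[
(ev)\,a\,(ue)=u\cdot avev\cdot a\cdot ueua\cdot v\le(ev)^2+e+(ue)^2=e.
\]
So \eqref{eq:rotate} gives $eac_a\le e$ for $c_a=(ue)(ev)\in C$. Define $c_y$ for all $y\in B^*$ by $c_1=e$ and $c_{ya}=c_ac_y$. Then $c_yye\le e$ by induction on the length of $y$. Indeed,
\[
e\cdot c_yy\cdot ac_a\cdot1\cdot e\le c_yye+eac_a+e=e,
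\]
and \eqref{eq:rotate} moves $c_a$ to the front. If $y$ is even, then $c_y\equiv e$, and \eqref{eq:even} follows.

By \eqref{eq:even}, each even $y$ satisfies $z^{2n}yz^{2n}\le z^2$ in $R_0$ for all large $n$, and therefore
\begin{equation}\label{eq:generic}
z^{2n}yz^{2n+1}\le z.
\end{equation}
Fix $n\ge1$ that serves all enumerations of $B$ and all even $y$ of length less than $2^{r+1}$. Any other even word has three prefixes with the same parities of letters. It can thus be written as $y_0x_1x_2y_1$ with $x_1,x_2$ even and nonempty. By \eqref{eq:rule}, it lies below $y_0x_1y_1+y_0x_2y_1+y_0y_1$, a sum of shorter even words. Hence \eqref{eq:generic} holds, with this $n$, for every even $y$.

Finally, for a suitable enumeration, $w$ arises from $z$ by substituting words for the letters $z_i$. Make this substitution in \eqref{eq:generic}, taken for the even word $wy$. The result is the required inequality with $t=2n+1$.
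\end{proof}

Until the end of the proof of Proposition~\ref{prop:strong}, let $S$ be a multiplicative subsemigroup of an \ais{} satisfying $x^3\le x$. Put $S^1=S\cup\{1\}$, and suppose that, for a fixed $t\ge2$,
\begin{equation}\label{eq:hole}
x^tyx^t\le x\quad\text{for all }x\in S,\ y\in S^1.
\end{equation}
For $\Phi\subseteq S$, a \emph{$\Phi$-ideal} is a set $S^1f_1S^1\cdots f_rS^1$ given by a list $f_1,\dots,f_r\in\Phi$ with $r\ge1$. A product of $\Phi$-ideals is a $\Phi$-ideal contained in each factor. A tuple $(q_1,\dots,q_b)$ over a poset is an \emph{anchor} if there are $i_1<\dots<i_t<b$ with
\[
q_{i_1}\ge\dots\ge q_{i_t}\quad\text{and}\quad q_{i_1+1}\ge\dots\ge q_{i_t+1}.
\]

\begin{lemma}\label{lem:anchor}
Let $q_1,\dots,q_N\in S$ with $N\ge2b$, and suppose that $(q_1,\dots,q_b)$ and $(q_N,\dots,q_{N-b+1})$ are anchors. Put
\[
w=q_1\cdots q_N,\qquad u=q_1\cdots q_b,\qquad v=q_{N-b+1}\cdots q_N,
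\]
and $\Phi_0=\{q_iq_{i+1}\mid i<N\}$. Then there is a $\Phi_0$-ideal $H$ such that $uhv\le w$ for all $h\in H$.
\end{lemma}

\begin{proof}
Call a pair $(x,y)$ \emph{$\Phi$-good} if $xhy\le w$ for all $h$ in some $\Phi$-ideal. Suppose that $(u,v)$ is not $\Phi_0$-good. By Zorn's lemma, there is a maximal $\Phi\supseteq\Phi_0$ for which it is not $\Phi$-good. This set has the following property.
\begin{enumerate}
\item[$(*)$] Let $h_1,\dots,h_s\in S$. If every element of some $\Phi$-ideal $H$ lies below a sum of elements of $\bigcup_iS^1h_iS^1$, then some $h_i$ belongs to $\Phi$.
\end{enumerate}
Otherwise, for each $i$, some $(\Phi\cup\{h_i\})$-ideal $H_i$ witnesses the goodness of $(u,v)$. Let $r$ bound the lengths of their lists, and let $K$ be a $\Phi$-ideal whose list includes all their entries from $\Phi$. Every element of $(KH)^{sr}$ lies below a sum of products of $sr$ factors, each factor taken from some $Kh_iS^1$. In each product some $i$ is used at least $r$ times, so the product belongs to $H_i$. Thus $(u,v)$ is $\Phi$-good, which is false.

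By $(*)$, the set $\Phi$ is an upset of $S$, and $xy\in\Phi$ with $x,y\in S$ implies $x,y\in\Phi$. We need two more properties, for $p,q,x,y\in S$:
\begin{gather}
pq\in\Phi\implies p^2\in\Phi\ \text{ or }\ q^2\in\Phi,\label{eq:square}\\
xq,\ qy\in\Phi\implies xqy\in\Phi.\label{eq:glue}
\end{gather}
Below, $g_1,g_2,g_3$ range over $S^1$. For \eqref{eq:square}, apply $(*)$ to the list $q,pq,pq,p$, using
\[
q\cdot g_1p\cdot qg_2p\cdot qg_3\cdot p\le qg_1p^2+q^2g_2p^2+q^2g_3p.
\]
For \eqref{eq:glue}, suppose that $xqy\notin\Phi$. If $q^jy\in\Phi$, apply $(*)$ to the list $xq,q^jy,y,qy$, using
\[
xq\cdot g_1q^j\cdot yg_2\cdot yg_3\cdot qy\le xqg_1q^{j+1}y+xqyg_2qy+xqyg_3qy.
\]
This gives $q^{j+1}y\in\Phi$. Hence $q^ty\in\Phi$, and symmetrically $xq^t\in\Phi$. But $xq^tg_1q^ty\le xqy$ by \eqref{eq:hole}, so $(*)$ yields $xqy\in\Phi$ after all.

Put $u_j=q_1\cdots q_{j-1}q_j^t$ and $v_l=q_l^tq_{l+1}\cdots q_N$. Suppose that $j<l$ and $q_j^2,q_l^2\in\Phi$. Then $f=q_j^tq_{j+1}\cdots q_{l-1}q_l^t$ lies in $\Phi$ by \eqref{eq:glue}, and $u_jg_1fg_2v_l\le w$ by \eqref{eq:hole}. So $(u_j,v_l)$ is $\Phi$-good.

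Apply \eqref{eq:square} to the pair $q_{i_t},q_{i_t+1}$ of the first anchor. As $\Phi$ is an upset, we obtain $j_1<\dots<j_t\le b$ such that the elements $a_s=q_{j_s}$ descend and have their squares in $\Phi$. By \eqref{eq:glue}, all their powers lie in $\Phi$. We show that, for any $y$,
\begin{equation}\label{eq:transfer}
\text{if all pairs $(u_{j_s},y)$ are $\Phi$-good, then so is $(u,y)$.}
\end{equation}
Put $p_s=q_1\cdots q_{j_s-1}$. We prove by induction on $s$ that $(p_sa_s^{t-s+1},y)$ is $\Phi$-good. For $s=1$ this is assumed. For the step, let a single $\Phi$-ideal $H$ witness the goodness of this pair, of $(u_{j_s},y)$ and of $(u_{j_{s+1}},y)$. Write $p_{s+1}=p_sa_sx$ with $x\in S^1$. For $h\in H$, consider the $3$-factorization
\[
p_sa_s\cdot x\cdot a_{s+1}^{t-s}g_1\cdot a_s^tg_2\cdot a_{s+1}^thy.
\]
Its first outcome is $u_{j_{s+1}}hy$. The second lies below an element of $p_sa_s^{t-s+1}Hy$, since $a_{s+1}\le a_s$. The third belongs to $u_{j_s}Hy$. All three lie below $w$. Hence the $\Phi$-ideal $S^1a_s^tS^1a_{s+1}^tH$ witnesses that $(p_{s+1}a_{s+1}^{t-s},y)$ is $\Phi$-good. The case $s=t$ gives \eqref{eq:transfer}, because $u\in p_ta_tS^1$.

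The second anchor provides indices $l_1,\dots,l_t>b$, with each $q_{l_s}^2\in\Phi$, for which the mirror image of \eqref{eq:transfer} holds. By \eqref{eq:transfer}, all pairs $(u,v_{l_s})$ are $\Phi$-good. By its mirror image, so is $(u,v)$. This contradiction proves the lemma.
\end{proof}

\begin{proposition}\label{prop:strong}
If $S$ is generated by a countable strongly dwo set $Q$, then $S$ is strongly dwo.
\end{proposition}

\begin{proof}
It suffices to show that $S$ is dwo and that the semigroup $\Fil(S)$ is generated by a strongly dwo set. Indeed, $\Fil(S)$ is then countable, inherits \eqref{eq:hole}, and lies in an \ais{} satisfying $x^3\le x$, by Section~\ref{subsec:filters}. So the argument can be repeated indefinitely.

\emph{Step 1: cutting into homogeneous pieces.} This step imitates the familiar description of the ideals of the subword order. For an upset $D$ of $Q\times Q$, a \emph{$D$-path} is a nonempty tuple over $Q$ whose pairs of adjacent entries lie in $D$. A tuple \emph{covers} a list $\delta_1,\dots,\delta_r\in D$ if it has $r$ disjoint pairs of adjacent entries that, read from left to right, lie below $\delta_1,\dots,\delta_r$. A sequence of $D$-paths is \emph{$D$-homogeneous} if $D\ne\varnothing$ and each list from $D$ is covered by almost all its terms.

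Every sequence of $D$-paths has a subsequence whose terms can be cut into a fixed number of pieces so that, for each $i$, the $i$th pieces are single entries or form a homogeneous sequence. We prove this by induction on $D$ under inclusion. Nothing is needed if $D$ is empty or the sequence is $D$-homogeneous. Otherwise, infinitely many terms fail to cover some list $\delta_1,\dots,\delta_r$. Matching the list greedily from the left cuts each such term into at most $2r$ single entries and at most $r$ paths for the smaller upsets $D\setminus{\downarrow}\delta_i$. Pass to a subsequence on which the pattern of pieces is constant, and apply the induction hypothesis to each piece in turn.

\emph{Step 2: homogeneous sequences converge.} Let $(P_n)$ be $D$-homogeneous, and let $w_n$ be the product of the entries of $P_n$. The lengths of the paths tend to infinity. After passing to a diagonal subsequence, we may assume that, for each $i$, the $i$th entries from the left converge to some $F_i\in\Fil(Q)$ and the $i$th entries from the right to some $G_i\in\Fil(Q)$. Both $F_i\times F_{i+1}$ and $G_{i+1}\times G_i$ are contained in $D$.

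Since $\Fil(Q)\times\Fil(Q)$ is dwo, there is $b$ such that $(F_1,\dots,F_{b-1})$ and $(G_1,\dots,G_{b-1})$ are anchors. For any such $b$, consider the $D$-paths of length at least $2b$ whose $i$th entries from the left and right lie in $F_i$ and $G_i$, respectively, for all $i\le b$. Let $\Pi$ be the set of their products. We show that
\begin{equation}\label{eq:limit}
(w_n)\text{ converges to }{\uparrow}\Pi.
\end{equation}
Almost all $w_n$ lie in $\Pi$. It remains to see that the product $w=q_1\cdots q_N$ of any such path lies above almost all $w_n$; this also proves that ${\uparrow}\Pi$ is a filter.

For $j=1,\dots,b-1$ in turn, lower $q_j$ within $F_j$ so that $q_j\le q_i$ whenever $i<j$ and $F_i\subseteq F_j$. Do the same at the right end. The path remains of the required kind, and its product does not increase. So we may assume that Lemma~\ref{lem:anchor} applies. Let $u,v,H$ be as in that lemma; the ideal $H$ is given by a list of pairs from $D$. For large $n$, the first $b$ and last $b$ entries of $P_n$ lie below the corresponding $q_i$. The rest of $P_n$ covers the list, as one sees by padding the list with $b$ pairs at each end. Thus $w_n\le uhv\le w$ for some $h\in H$.

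\emph{Step 3: factoring the limit.} Let $Q_0$ be the finite set of maximal elements of $Q$, and put $\ell=t|Q_0|^2+2$. Every tuple of length $\ell-1$ over $Q_0$ is an anchor. For $U,V\in Q_0^\ell$, let $E(U,V,D)$ be the upset of $S$ generated by the products of the $D$-paths of length at least $2\ell$ that begin with $U$ and end with $V$. It depends monotonically on $D$. By Lemma~\ref{lem:strong}, the set $\mathcal E$ of all filters of this form is strongly dwo.

In each sufficiently long $P_n$, raise the entries in positions $b+1,\dots,b+\ell$ from either end to elements of $Q_0$. On a subsequence, this produces constant tuples $U$ and $V$. The new sequence is still $D$-homogeneous and has the same $F_i,G_i$ for $i\le b$. By \eqref{eq:limit}, its products converge to the same filter ${\uparrow}\Pi$. Deleting $b$ entries from each end gives another $D$-homogeneous sequence. By \eqref{eq:limit} with $\ell$ in place of $b$, its products converge to $E(U,V,D)$. Regarding $\Fil(Q)$ as a subset of $\Fil(S)$, we get
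\[
{\uparrow}\Pi=F_1\cdots F_b\,E(U,V,D)\,G_b\cdots G_1.
\]

Now write the terms of an arbitrary sequence in $S$ as products of $(Q\times Q)$-paths. The three steps give a subsequence that converges to a product of members of $\Fil(Q)\cup\mathcal E$. Hence $S$ is dwo. Every filter of $S$ is a limit, so the strongly dwo set $\Fil(Q)\cup\mathcal E$ generates $\Fil(S)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:dwo}]
Write the submonoid as $\theta(A^*)$, where $A$ is finite and $\theta$ is a homomorphism. Let $\eta\colon A^+\to\mathbb Z_2^A\times(2^A,\cup)$ record the parities and the set of the letters of a word. The preimage of an idempotent consists of the even words with a given set $B$ of letters. By Lemma~\ref{lem:hole}, its image under $\theta$ satisfies \eqref{eq:hole} for some $t$.

Take the sets $W_k$ of Proposition~\ref{prop:simon}. The set $\theta(W_0)$ is finite. If $\theta(W_k)$ is strongly dwo, then so is $\theta(W_{k+1})$, by Lemma~\ref{lem:strong} and Proposition~\ref{prop:strong}. Hence $\theta(A^+)$ is dwo, and so is $\theta(A^*)$.
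\end{proof}

The last step is the standard argument of Blok and van Alten~\cite{BvA,vA}.

\begin{proof}[Proof of Claim~\ref{claim:pos}]
Note that $x^2\le x$ implies $x^3\le x$. Note also that a downset $L$ of a dwo ordered monoid has only finitely many basic sets. Otherwise, we could choose distinct sets $\{x\mid u_nxv_n\in L\}$ with $(u_n)$ and $(v_n)$ descending, and they would form an infinite strictly increasing chain of downsets.

Let $B$ be a finite subset of a member of $\RL_m$. The monoid $M$ generated by $B$ is dwo by Claim~\ref{claim:dwo}. The sets $L_b=\{x\in M\mid x\le b\}$, for $b\in B$, are $m$-closed by \eqref{eq:rule}. Hence $C(M,\{L_b\mid b\in B\})$ is a finite member of $\RL_m$. Basic sets are downsets, so $L_b=\gamma\{b\}$. The injective map $b\mapsto L_b$ therefore preserves $1$ and products. It preserves meets and residuals by their definitions. It preserves joins because a basic set containing $b$ and $c$ contains $b+c$ whenever $b+c\in M$. This proves (ii).

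Let $L\subseteq A^*$ be $m$-closed, with $A$ finite. The elements $\gamma\{w\}$ form a finitely generated, hence dwo, submonoid of $C(A^*,\{L\})$. The language $L$ is the preimage of the downset of those $\gamma\{w\}$ that are contained in $L$. So $L$ has finitely many quotients and is regular.
\end{proof}

This finishes the proof of Theorem~\ref{thm:main}.

\section{Future work}\label{sec:future}

Combining Theorem~\ref{thm:main} with Hor\v{c}\'{\i}k's theorem for $n\ge2$ gives the full picture.

\begin{corollary}
Let $m,n$ be distinct positive integers. For the variety of residuated lattices defined by $x^m\le x^n$, the following are equivalent:
\begin{enumerate}
\item[\emph{(i)}] its word problem is solvable;
\item[\emph{(ii)}] its universal theory is decidable;
\item[\emph{(iii)}] it has the finite embeddability property;
\item[\emph{(iv)}] $n=1$ and $m\in\{2,3\}$.
\end{enumerate}
\end{corollary}

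The presentation used for Claim~\ref{claim:neg} involves only $+$ and multiplication. So the word problem is already unsolvable for the \ais{}s satisfying $x^m\le x$ with $m\ge4$.

Our proof of Claim~\ref{claim:dwo} gives no bound on the size of the finite models.

\begin{question}
What is the complexity of the universal theory of $\RL_3$?
\end{question}

The lattices supplied by Proposition~\ref{prop:frame} need not be distributive, so neither half of our argument answers the following.

\begin{question}
For which $m$ do the distributive members of $\RL_m$ form a variety with solvable word problem?
\end{question}

\end{document}
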